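\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Traveling waves in the Helmholtz regime]{A direct construction of traveling waves for a fourth order Schr\"odinger equation in the Helmholtz regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Casteras and F\"oldes on the existence of nontrivial $L^p$ solutions to
$$\Delta^2u+\beta\Delta u+iV\cdot\nabla u+\alpha u=|u|^{p-2}u\quad\text{in }\R^N,\ N\ge2,$$
when the symbol of the linear part changes sign. Duhamel's formula provides a right inverse, and the contraction principle provides the solution. No upper bound on $p$ is needed. For $N\ge4$ and an open set of parameters, the zero set of the symbol has fewer nonzero curvatures than the original proof requires. We settle this case by a separate argument based on axial symmetry.
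\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with nontrivial solutions of
\begin{equation}\label{main}
Lu:=\Delta^2u+\beta\Delta u+iV\cdot\nabla u+\alpha u=|u|^{p-2}u\qquad\text{in }\R^N,\ N\ge2,
\end{equation}
with $\alpha,\beta\in\R$, $V\in\R^N$ and $p>2$. Each of them gives a wave $\varphi=e^{i\alpha t}u(x-Vt)$, moving with velocity $V$, for the equation
$$i\partial_t\varphi-\Delta^2\varphi-\beta\Delta\varphi+|\varphi|^{p-2}\varphi=0$$
studied by Karpman and Shagalov \cite{KS} and by Fibich, Ilan and Papanicolaou \cite{FIP}.

One speaks of the Helmholtz regime when the symbol of $L$ changes sign, so that $L$ is not invertible on $L^2$. Two methods are available for such problems. Guti\'errez \cite{Gu} found small solutions of a second order equation by perturbing a solution of the linear one. Mandel \cite{Ma} extended her method to general nonlinearities, including supercritical ones, and to \eqref{main} with $V=0$. He also pointed out that it applies to other symbols once a resolvent estimate is known. The second method is the dual variational method of Ev\'equoz and Weth \cite{EW}. It was applied to \eqref{main} by Bonheure, Casteras and Mandel \cite{BCM} for $V=0$, and by Casteras and F\"oldes \cite{CF} for general $V$. We prove the main theorem of \cite{CF} in the following form.

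\begin{thm}\label{mainthm}
Let $P(r)=r^4-\beta r^2+\alpha$, let $F(\xi)=P(|\xi|)-V\cdot\xi$ be the symbol of $L$, and let $M=\{F=0\}$. Suppose that
\begin{itemize}
\item (A1) $F$ takes a negative value;
\item (A2) $\nabla F\ne0$ on $M$;
\item (A3) $P(r)-|V|r\ne0$ for every $r\in\R$ with $P'(r)=0$.
\end{itemize}
Let $p_1<p<\infty$, where
$$p_1=\begin{cases}\frac{2(N+1)}{N-1}&\text{if }8\beta|V|^2\le(\beta^2-4\alpha)^2,\\[3pt]
\frac{2N}{N-2}&\text{if }8\beta|V|^2>(\beta^2-4\alpha)^2.\end{cases}$$
Then \eqref{main} has a nontrivial solution which belongs to $W^{4,q}(\R^N)\cap C^{3,\theta}(\R^N)$ for all $q\in[p,\infty)$ and $\theta\in(0,1)$.
\end{thm}

Compared with \cite[Theorem 1.1]{CF}, the restriction $p<2N/(N-4)_+$ has disappeared, and so has the exceptional case $\beta^2-4\alpha=3|V|^{4/3}$. As there, the second alternative is empty for $N=2$. Our solutions are small, whereas those of \cite{CF} are of mountain pass type.

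In the statement of (A3) in \cite{CF}, the variable $r$ is written $|\xi|$, but both signs are meant. The condition is spelled out with $\pm$ in \cite[Remark 2.1]{CF}, it is applied to a signed coordinate in the proof of \cite[Proposition 2.1]{CF}, and its declared purpose is to exclude flat points of $M$ on the axis. Imposing it only for $r\ge0$ would admit the further parameters $\beta^2-4\alpha=\sqrt{8\beta}\,|V|>0$, for which there is such a point. For these we obtain all $p>p_1$ if $N\le3$, but only $p>2(N+3)/(N-1)$ if $N\ge4$; see Remark \ref{flat}.

We now describe the proof. We use the fixed point scheme of \cite{Gu,Ma}, for which any bounded right inverse of $L$ will do. Near a point of $M$, the equation $Lu=h$ is a first order evolution equation in the normal direction. Duhamel's formula solves it, and Young's inequality on the line bounds the solution. This device is classical: it is the proof of the Strichartz estimates in \cite{GV}, combined with a factorization of the symbol as in \cite{KTZ,BDK}. Much more complete $L^p$--$L^q$ bounds under the same curvature hypothesis are due to Mandel and Schippa \cite{MS}, but we do not need them. Nor do we need Green function asymptotics, limiting absorption, the Stein--Tomas theorem, critical point theory or a regularity bootstrap. The curvatures of $M$ are found by counting roots of a quartic, as in the classical proof that the inner of two nested ovals of a quartic curve is convex.

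The curvature computation also reveals a gap in \cite{CF}. If $8\beta|V|^2>(\beta^2-4\alpha)^2$, then $M$ contains a sphere on which only one principal curvature is nonzero, while the argument of \cite{CF} uses $N-2$ of them. This matters for $N\ge4$, and the $L^{p'}$--$L^p$ estimate is in fact false for $p<4$ (Remark \ref{fail}). In this case we work with axially symmetric functions; see \cite{Ma,WY} for earlier uses of symmetry in Helmholtz problems. For $p\le3$ we also need a Lyapunov--Schmidt type argument, in which a sequence of solvability conditions is met by adjusting the linear wave.

The paper is organized as follows. Section 2 describes $M$. Section 3 contains the whole proof in every case where $M$ has the curvature used in \cite{CF}. Section 4 serves only to fill the gap.

Throughout, $f(z)=|z|^{p-2}z$ and $n=N-1$. We write $x=(t,y)$ and $\xi=(\tau,\eta)$ in $\R\times\R^n$, and $D=-i\nabla$. Equations are understood in the sense of distributions.

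\section{Curvature of the characteristic surface}
Put $b=\beta/2$, $d=b^2-\alpha$ and $s=|\xi|^2-b$. Then
$$F=s^2-V\cdot\xi-d,$$
and $8\beta|V|^2\le(\beta^2-4\alpha)^2$ means $b|V|^2\le d^2$. By (A1) and (A2), $M$ is a nonempty compact smooth hypersurface. Let
$$\Sigma=M\cap\{s=0\}=\{|\xi|^2=b,\ V\cdot\xi=-d\}.$$

\begin{prop}\label{curv}
Assume (A1) and (A2).
\begin{itemize}
\item If $b|V|^2\le d^2$, all $N-1$ principal curvatures are nonzero on $M\setminus\Sigma$. If (A3) holds as well, $\Sigma$ is empty.
\item If $b|V|^2>d^2$, at least $N-2$ principal curvatures are nonzero on $M\setminus\Sigma$, and $\Sigma$ is an $(N-2)$-sphere on which exactly one is nonzero.
\end{itemize}
\end{prop}

\begin{rmq}
An example of the second case is $F=(|\xi|^2-1)^2-\xi_1$, where $M$ touches the hyperplane $\xi_1=0$ along its whole unit sphere. In the notation of \cite[Proposition 2.1]{CF}, $\Sigma$ is the set where the profiles $h_+$ and $h_-$ meet with infinite slope.
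\end{rmq}

\begin{proof}[Proof of Proposition \ref{curv}]
Up to a nonzero factor, the second fundamental form at $\xi\in M$ is the restriction to the tangent space of
$$\nabla^2F(\xi)[z,z]=4s|z|^2+8(\xi\cdot z)^2.$$
It has rank at least $N-2$ if $s\ne0$, and it is definite if $s>0$.

If $b|V|^2>d^2$, the hyperplane $V\cdot\xi=-d$ cuts the sphere $s=0$ transversally. On $\Sigma$ the normal $\nabla F=-V$ is not parallel to $\xi$, so the rank is one.

Now let $b|V|^2\le d^2$ and let $\xi\in M$ with $s<0$. The affine function $s^2-F$ does not change sign on the ball $\{s\le0\}$, and it is positive at $\xi$. Hence $F\le0$ on the boundary of this ball. Since $F\to+\infty$ at infinity, the quartic $r\mapsto F(\xi+rz)$ has a positive and a negative root for every $z\ne0$. It therefore cannot have a triple root at $0$. So $\nabla^2F(\xi)[z,z]\ne0$ for all tangent vectors $z\neq0$.

Finally, if $b|V|^2\le d^2$ and $\xi\in\Sigma$, then $|V\cdot\xi|=|V||\xi|$. Thus $P(r)-|V|r=0$ for one of the critical points $r=\pm\sqrt b$ of $P$, contrary to (A3).
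\end{proof}

Curvature enters only through the following stationary phase estimate \cite{Li}; see also \cite[Chapter VIII, \S5.8]{St}.

\begin{thm}\label{littman}
Let $\omega$ be a smooth real function on an open set $O\subset\R^n$, whose Hessian has rank at least $k$ everywhere, and let $\vartheta\in C_c^\infty(O)$. Then
\begin{equation}\label{phi}
\phi(t,y)=(2\pi)^{-n}\int e^{i(t\omega(\eta)+y\cdot\eta)}\vartheta(\eta)\,d\eta
\end{equation}
satisfies $|\phi(t,y)|\le C(1+|t|)^{-k/2}$.
\end{thm}

\section{A right inverse and application to the nonlinear equation}
We first dispose of the frequencies away from $M$. Given $\chi\in C_c^\infty(\R^N)$ equal to $1$ near $M$, define $\psi$ and $K$ by $\hat\psi=\chi$ and $\hat K=(1-\chi)/F$. Then $|\partial^\sigma\hat K|\le C_\sigma(1+|\xi|)^{-4-|\sigma|}$, so $x^\sigma K$ is bounded whenever $|\sigma|\ge N-1$. Since $\hat K\to0$ at infinity, $K$ has no part supported at the origin. Thus $K$ is an integrable, rapidly decreasing function, and
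\begin{equation}\label{param}
L(K*u)=K*Lu=u-\psi*u.
\end{equation}

\begin{prop}\label{inverse}
Assume (A1) and (A2). Suppose that at least $k\ge1$ principal curvatures are nonzero at each point of $M$, and let $p>2+4/k$. Then $L$ has a bounded linear right inverse $R:L^{p'}\cap L^\infty\to L^p\cap L^\infty$, and $L\phi=0$ for some nonzero $\phi\in L^p\cap L^\infty$.
\end{prop}

\begin{proof}
Each point of $M$ lies in a box in which, after a rotation,
$$F(\xi)=A(\xi)\,(\tau-\omega(\eta)),$$
with $A$ smooth and nowhere zero and $\operatorname{rank}\nabla^2\omega\ge k$. Take for $\chi$ a finite sum of cut-off functions $\chi_l$, each supported in such a box. It suffices to find bounded operators $R_l:L^{p'}\to L^p\cap L^\infty$ with $LR_l=\chi_l(D)$, because we can then set $Rh=K*h+\sum_lR_lh$.

Fix $l$. Choose $\vartheta$ equal to $1$ on the projection of $\operatorname{supp}\chi_l$ and define $\phi$ by \eqref{phi}. This function is bounded and nonzero, and $L\phi=0$. Let $U(t)$ be convolution with $\phi(t,\cdot)$ on $\R^n$. Interpolation between Plancherel's theorem and Theorem \ref{littman} gives
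$$\|\phi(t,\cdot)\|_{L^p}+\|U(t)\|_{L^{p'}\to L^p}\le C(1+|t|)^{-k(\frac12-\frac1p)}.$$
The right side belongs to $L^{p/2}(\R)$ exactly when $p>2+4/k$. Hence $\phi\in L^p(\R^N)$, and by Young's inequality in $t$ the operator
$$Sh(t,\cdot)=i\int_{-\infty}^tU(t-t')h(t',\cdot)\,dt'$$
is bounded from $L^{p'}(\R^N)$ to $L^p(\R^N)$. It satisfies $(D_t-\omega(D_y))Sh=\vartheta(D_y)h$. So $R_l=(\chi_l/A)(D)\,S$ satisfies $LR_l=\chi_l(D)$. Finally, $(\chi_l/A)(D)$ is convolution with a Schwartz function and maps $L^p$ to $L^p\cap L^\infty$.
\end{proof}

The next statement is the fixed point argument of \cite{Gu,Ma}.

\begin{prop}\label{contr}
Let $X\subset L^p\cap L^\infty$ and $Y$ be Banach spaces of functions on $\R^N$ such that
\begin{equation}\label{lip}
\|f(u)-f(w)\|_Y\le C(\|u\|_X+\|w\|_X)^{p-2}\|u-w\|_X.
\end{equation}
If $L$ has a bounded linear right inverse $R:Y\to X$, and $L\phi=0$ for some nonzero $\phi\in X$, then \eqref{main} has a nonzero solution in $X$.
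\end{prop}

\begin{proof}
Let $\|\phi\|_X=1$. For small $\delta>0$, the map $u\mapsto\delta\phi+Rf(u)$ is a contraction of the closed ball of radius $2\delta$. Its fixed point solves \eqref{main}, and $0$ is not fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} when $b|V|^2\le d^2$ or $N\le3$]
In every case it is enough to find a nonzero solution $u\in L^p\cap L^\infty$. Indeed, $u$ and $f(u)$ then lie in $L^q$ for all $q\in[p,\infty)$, and $u=K*f(u)+\psi*u$ by \eqref{param}. Mikhlin's theorem, applied to $\xi^\sigma\hat K$ with $|\sigma|\le4$, gives $u\in W^{4,q}$. The Sobolev embedding gives $u\in C^{3,\theta}$.

By Proposition \ref{curv}, we may take $k=N-1$ if $b|V|^2\le d^2$, and $k=1$ if $b|V|^2>d^2$ and $N=3$. In both cases $p_1=2+4/k$. The spaces $X=L^p\cap L^\infty$ and $Y=L^{p'}\cap L^\infty$ satisfy \eqref{lip} by H\"older's inequality, so Propositions \ref{inverse} and \ref{contr} give the solution.
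\end{proof}

\begin{rmq}\label{flat}
Suppose that (A3) holds for $r\ge0$ but not for all $r$, so that $d=\sqrt b\,|V|>0$. Then $\Sigma$ is a single point, near which $\omega(\eta)=\omega(0)+|\eta|^4/|V|+O(|\eta|^6)$. Split $\vartheta$ into dyadic pieces supported where $|\eta|\sim\rho$. The rescaled phases converge smoothly to $|\eta|^4/|V|$, which is nondegenerate on an annulus. So the corresponding pieces of $\phi$ satisfy
$$|\phi_\rho|\le C\rho^n(1+\rho^4|t|)^{-n/2},\qquad\|\phi_\rho(t,\cdot)\|_{L^2}^2\le C\rho^n.$$
Summing, we get $|\phi|\le C(1+|t|)^{-n/4}$. The proof above then runs with $k=n/2$, that is, for $p>2(N+3)/(N-1)$.

If $N\le3$ and $p>2+4/n$, the same bounds give $\int|\phi_\rho|^{p-1}dx\le C\rho^{n(p-2)-4}$. Hence $\phi\in L^{p-1}$, and this also holds in the other boxes (take $\rho=1$). Since $Sh=(i1_{t>0}\phi)*h$, Proposition \ref{contr} applies with $X=L^{p-1}\cap L^\infty$ and $Y=L^1\cap L^\infty$.
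\end{rmq}

\section{Axially symmetric solutions in the degenerate case}
From now on $N\ge4$, $b|V|^2>d^2$ and $p>2N/(N-2)$. With
$$a=\frac{n-1}2\ge1,\qquad\gamma=p-1,$$
the last condition reads $\gamma a>a+2$. In particular $pa>n$.

We take $V=(|V|,0)$ and substitute $e^{i\tau_0t}u$ for $u$, where $\tau_0=-d/|V|$. This preserves the nonlinearity. We keep the letters $L$ and $F$ for the new operator and its symbol, so that
$$F=(|\eta|^2-\lambda_+)(|\eta|^2-\lambda_-),\qquad\lambda_\pm(\tau)=b-(\tau+\tau_0)^2\pm\sqrt{|V|\tau}.$$
The square root is imaginary for $\tau<0$. At $\tau=0$ both $\lambda_\pm$ equal $\lambda_0=b-\tau_0^2>0$, and this double root corresponds to $\Sigma$. Fix $\tau_1>0$ such that $|\lambda_\pm-\lambda_0|\le\lambda_0/2$ for $|\tau|\le\tau_1$.

\begin{rmq}\label{fail}
For $p<4$, no right inverse is bounded from $L^{p'}\cap L^\infty$ to $L^p$. To see this, let $\hat h=\varphi_1(\tau/\delta^2)\varphi_2(\eta)$, where $0\ne\varphi_1\in C_c^\infty(-2,-1)$, and $\varphi_2\in C_c^\infty$ equals $1$ near $|\eta|^2=\lambda_0$. On the support of $\hat h$ we have $F>0$, and $F\le C\delta^2$ where $||\eta|^2-\lambda_0|\le\delta$. So any solution $u\in L^p$ of $Lu=h$ has $\int u\bar h=(2\pi)^{-N}\int|\hat h|^2/F\ge\delta/C$. On the other hand, $\|h\|_{L^{p'}\cap L^\infty}^2\le C\delta^{4/p}$ as $\delta\to0$.
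\end{rmq}

All functions below are radial in $y$, and a hat denotes the Fourier transform in $t$. Let $\nu=a-\frac12$ and
$$j_\lambda(y)=|y|^{-\nu}J_\nu(\sqrt\lambda\,|y|),\qquad j=j_{\lambda_0}.$$
For $\lambda\in[\lambda_0/2,3\lambda_0/2]$ these are real solutions of $-\Delta j_\lambda=\lambda j_\lambda$, and $|j_\lambda|\le C(1+|y|)^{-a}$. For a radial function $h$ on $\R^n$ we put
$$[h]=\int_0^\infty\rho^{a+1}|h(\rho)|\,d\rho,\qquad g_h=\int_{\R^n}hj\,dy,$$
so that $|g_h|\le C[h]$. We fix a radial $\zeta\in C_c^\infty(\R^n)$ with $g_\zeta=1$. The next result shows that the singularity at $\tau=0$ involves only $g_h$.

\begin{prop}\label{ode}
For all but finitely many $\tau$ there is a linear right inverse $R_\tau$ of $(-\Delta_y-\lambda_+)(-\Delta_y-\lambda_-)$, defined when $[h]<\infty$, such that
$$|y|^a|R_\tau h(y)|\le C\big([h]+|\tau|^{-1/2}|g_h|\big)$$
with $C$ independent of $\tau$.
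\end{prop}

\begin{proof}
Let $\lambda=\kappa^2\ne0$ with $0\le\arg\kappa<\pi$. Variation of constants gives the following solution of $(-\Delta_y-\lambda)u=h$:
$$G_\lambda h(r)=\frac{i\pi}2\int_0^\infty(r\rho)^{-\nu}J_\nu(\kappa\min(r,\rho))\,H^{(1)}_\nu(\kappa\max(r,\rho))\,h(\rho)\rho^{n-1}d\rho.$$
For $0\le\arg z<\pi$ we have the standard bounds \cite[\S\S10.7, 10.11, 10.17]{DLMF}
\begin{align*}
|z^{1/2}J_\nu(z)|&\le C\min(1,|z|)^{a}e^{\operatorname{Im}z},\\
|z^{1/2}H_\nu^{(1)}(z)|&\le C\min(1,|z|)^{1-a}e^{-\operatorname{Im}z}.
\end{align*}
Since $a\ge1$, they give
\begin{equation}\label{green}
r^a|G_\lambda h(r)|\le C\int_0^\infty\min(\rho,|\lambda|^{-1/2})\,\rho^a|h(\rho)|\,d\rho\le C[h].
\end{equation}
We discard the finitely many $\tau$ with $\tau\lambda_+\lambda_-=0$. If $(-\Delta_y-\lambda_\pm)u_\pm=h$, then
$$R_\tau h=\frac{u_+-u_-}{\lambda_+-\lambda_-}=\frac{u_+-u_-}{2\sqrt{|V|\tau}}$$
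solves the fourth order equation. For $|\tau|>\tau_1$ we take $u_\pm=G_{\lambda_\pm}h$ and use \eqref{green}.

For $|\tau|\le\tau_1$, let $h_0=h-g_h\zeta$ and $w=G_{\lambda_0}h_0$. Since $\int h_0j=0$, the integral of $jh_0\rho^{n-1}$ over $(0,r)$ in the formula for $w$ equals minus its integral over $(r,\infty)$. Hence $r^a|w(r)|\le C\int_r^\infty\rho^a|h_0|\,d\rho$ for $r\ge1$. Together with \eqref{green} for $r\le1$, this gives $\int_0^\infty r^a|w|\,dr\le C[h]$. Now take
$$u_\pm=g_hG_{\lambda_\pm}\zeta+w+(\lambda_\pm-\lambda_0)G_{\lambda_\pm}w.$$
The term $w$ cancels in $u_+-u_-$. Since $|\lambda_\pm|\ge\lambda_0/2$ and $|\lambda_\pm-\lambda_0|\le C|\tau|^{1/2}$, the estimate follows from the first inequality in \eqref{green}.
\end{proof}

Let $X_{q,\sigma}$ be the space of functions on $\R^N$, radial in $y$, with finite norm
$$\|u\|_{q,\sigma}=\operatorname*{ess\,sup}_y\,(1+|y|)^\sigma\|u(\cdot,y)\|_{L^q\cap L^\infty(\R)}.$$
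Note that $X_{q,a}\subset L^p\cap L^\infty$ for $q\le p$. For $B\in L^2(\R)$, the function
$$EB(t,y)=\frac1{2\pi}\int_0^{\tau_1}e^{it\tau}\hat B(\tau)\,j_{\lambda_+(\tau)}(y)\,d\tau$$
satisfies $LEB=0$ and $\|EB\|_{2,a}\le C\|B\|_{L^2}$. We denote by $\phi$ the one with $\hat B=1_{[\tau_1/2,\tau_1]}$.

Next fix $\mu$ with $3<\mu<2\gamma a-n$. Let $\mathcal H$ be the Hilbert space of functions in $L^2((1+|y|)^\mu dx)$ that are radial in $y$. It contains $X_{2,\gamma a}$. For $h\in\mathcal H$, $g_h$ is a function of $t$, and by the Cauchy--Schwarz inequality and Plancherel's theorem
\begin{equation}\label{cs}
\|g_h\|_{L^2}^2\le C\int[\hat h(\tau,\cdot)]^2d\tau\le C\|h\|_{\mathcal H}^2.
\end{equation}
Choose $\chi$ in \eqref{param} radial in $\eta$, and $\tau_2$ such that $|\tau|<\tau_2$ on its support.

\begin{prop}\label{axial}
Let $q\ge2$. For $h\in\mathcal H$ such that
$$\mathcal N_q(h):=\big\||\tau|^{-1/2}\hat g_h\big\|_{L^{q'}(-\tau_2,\tau_2)}<\infty,$$
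there is a solution $Rh$ of $Lu=h$, linear in $h$, with
$$\|Rh-K*h\|_{q,a}\le C\big(\|h\|_{\mathcal H}+\mathcal N_q(h)\big).$$
In particular, $\|Rh\|_{q,a}\le C(\|h\|_{2,\gamma a}+\mathcal N_q(h))$.
\end{prop}

\begin{proof}
Define $u_0$ by $\hat u_0(\tau,\cdot)=1_{|\tau|<\tau_2}R_\tau\hat h(\tau,\cdot)$, and set $Rh=K*h+\psi*u_0$. Then $L(\psi*u_0)=\psi*h$, so $LRh=h$. By Proposition \ref{ode}, \eqref{cs} and the Hausdorff--Young inequality,
$$\|u_0(\cdot,y)\|_{L^q}\le C|y|^{-a}\big(\|h\|_{\mathcal H}+\mathcal N_q(h)\big).$$
Since $\psi$ is a Schwartz function and $a<n$, the first bound follows. The second holds because convolution with $K$ is bounded on $X_{q,a}\supset X_{2,\gamma a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} when $p>3$]
Take $X=X_{\gamma,a}$ and $Y=X_{1,\gamma a}$. They satisfy \eqref{lip} by H\"older's inequality in $t$. Since $\gamma'<2$, we have $\mathcal N_\gamma(h)\le C\|g_h\|_{L^1}\le C\|h\|_Y$. So $R:Y\to X$ is bounded. As $\phi\in X_{2,a}\subset X$, Proposition \ref{contr} applies.
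\end{proof}

There remains the range $p\le3$, which occurs only for $N\ge7$. Here we make $\mathcal N_2(h)$ finite by asking $g_h$ to have mean zero on consecutive intervals of length $T$. For $m\in\Z$, set
$$\Omega_m=\{(t,y):|t/T-m|<\tfrac12\},\qquad\Lambda_m(h)=\frac1T\int_{\Omega_m}hj\,dx.$$
To arrange $\Lambda_m(f(u))=0$, we place in each slab $\Omega_m$ a linear wave of amplitude $c_m$, whose contribution to $\Lambda_m(f(u))$ is close to $f(c_m)$. Recall that $f$ is a homeomorphism of $\mathbb C$.

\begin{prop}\label{pulses}
Let $p\le3$. There are $T,\varepsilon_0>0$ and a bounded linear map $\Phi:\ell^2(\Z)\to X_{2,a}$ with the following properties.
\begin{itemize}
\item $L\Phi c=0$, and $\widehat{\Phi c}$ is supported in $0\le\tau<\tau_1/2$.
\item If $\delta>0$, $\|c\|_{\ell^2}\le\delta$ and $\|u-\Phi c\|_{2,a}\le\varepsilon_0\delta$, then the sequence $c'$ defined by
\begin{equation}\label{update}
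f(c'_m)=f(c_m)-\Lambda_m(f(u))
\end{equation}
satisfies $\|c'\|_{\ell^2}\le\delta$.
\end{itemize}
\end{prop}

\begin{proof}
We first choose a profile. For $Q(t)=(1-it)^{-2}=\int_0^\infty\tau e^{-\tau}e^{it\tau}d\tau$, the substitution $t=\tan\theta$ and an integration by parts give
$$\int_\R f(Q)\,dt=(2\gamma-2)\int_{-\pi/2}^{\pi/2}\cos^{2\gamma-2}\theta\,\sin^2\theta\,d\theta>0.$$
We can approximate $\hat Q$ in $H^1(\R)$ by functions in $C_c^\infty(0,\infty)$, and this approximates $Q$ in $L^1\cap L^2\subset L^\gamma$. After multiplying by a constant, we obtain $B$ with
$$\hat B\in C_c^\infty(0,\infty),\qquad\int_\R f(B)\,dt\int_{\R^n}|j|^p\,dy=1.$$
For a parameter $\ell\ge1$, put
$$B_m(t)=\ell^{1/\gamma}B\big(\ell(t/T-m)\big),\qquad B^c=\sum_mc_mB_m,\qquad\Phi c=EB^c.$$
Then $\|B^c\|_{L^2}\le C_\ell T^{1/2}\|c\|_{\ell^2}$, and $\widehat{B^c}$ is supported in $[0,C_\ell/T]$. This gives the first property when $T$ is large.

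Let
$$\|z\|_*=\Big(\frac1T\int_{\R^N}|z|^\gamma|j|\,dx\Big)^{1/\gamma},\qquad e_m=\|1_{\Omega_m}u-c_mB_mj\|_*.$$
By the normalization of $B$, we have $T^{-1}\int f(c_mB_mj)j\,dx=f(c_m)$. Moreover $\|B_mj\|_*$ does not depend on $m$, $\ell$ or $T$. So H\"older's inequality gives $|c_m'|^\gamma\le C_1(|c_m|+e_m)^{\gamma-1}e_m$, and then
$$\|c'\|_{\ell^2}^\gamma\le C_1(\delta+\|e\|_{\ell^2})^{\gamma-1}\|e\|_{\ell^2},$$
with $C_1$ independent of $\ell$ and $T$. Fix $\varepsilon>0$ with $3\varepsilon C_1(1+3\varepsilon)^{\gamma-1}\le1$. It suffices to show that $\|e\|_{\ell^2}\le3\varepsilon\delta$. We have
\begin{equation}\label{three}
e_m\le\|1_{\Omega_m}B^cj-c_mB_mj\|_*+\|1_{\Omega_m}(\Phi c-B^cj)\|_*+\|1_{\Omega_m}(u-\Phi c)\|_*.
\end{equation}
We choose $\ell$, $T$ and $\varepsilon_0$, in this order, so that each of the three terms has $\ell^2$ norm at most $\varepsilon\delta$.

The first term is at most $\sum_{l\ne m}\theta_{m-l}(|c_l|+|c_m|)$, where $\theta_m=\|1_{\Omega_m}B_0j\|_*$. Its $\ell^2$ norm is therefore at most $2\delta\sum_{m\ne0}\theta_m$. This sum does not depend on $T$, and it tends to $0$ as $\ell\to\infty$ because $B$ is a Schwartz function. This fixes $\ell$.

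For the other two terms, H\"older's inequality in $t$ and Minkowski's inequality give, since $\gamma\le2$,
\begin{equation}\label{mink}
\Big(\sum_m\|1_{\Omega_m}z\|_*^2\Big)^{1/2}\le T^{-1/2}\Big(\int_{\R^n}\|z(\cdot,y)\|_{L^2}^\gamma|j|\,dy\Big)^{1/\gamma}.
\end{equation}
For $z=\Phi c-B^cj$, Plancherel's theorem yields
$$\|z(\cdot,y)\|_{L^2}\le C_\ell T^{1/2}\delta\sup_{0\le\tau\le C_\ell/T}|j_{\lambda_+(\tau)}(y)-j(y)|.$$
The supremum is at most $C(1+|y|)^{-a}$ and tends to $0$ pointwise as $T\to\infty$. Since $pa>n$, dominated convergence shows that the right side of \eqref{mink} is at most $\varepsilon\delta$ for large $T$. This fixes $T$. For $z=u-\Phi c$, the right side of \eqref{mink} is at most $C\varepsilon_0\delta$, which fixes $\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} when $p\le3$]
The operator
$$\Pi h=h-\sum_m\Lambda_m(h)1_{\Omega_m}\zeta(y)$$
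is bounded on $\mathcal H$ and on $X_{2,\gamma a}$. The function $g_{\Pi h}$ has mean zero on each interval $|t/T-m|<\frac12$, so it has a primitive of $L^2$ norm at most $T\|g_{\Pi h}\|_{L^2}$. Hence $\mathcal N_2(\Pi h)\le C\|h\|_{\mathcal H}$. By Proposition \ref{axial}, $R\Pi$ is bounded from $X_{2,\gamma a}$ to $X_{2,a}$, and from $\mathcal H$ to $L^2_{\rm loc}$.

The set
$$\mathcal C=\{(c,h):\|c\|_{\ell^2}\le\delta,\ \|h\|_{2,\gamma a}\le\delta^{p/2}\}$$
is convex, bounded and closed in $\ell^2\times\mathcal H$. It is therefore compact and metrizable in the weak topology. For $(c,h)\in\mathcal C$, define
$$u=\Phi c+\delta^{p/2}\phi+R\Pi h,\qquad\Gamma(c,h)=(c',f(u)),$$
with $c'$ as in \eqref{update}. We have
$$\|u-\Phi c\|_{2,a}\le C\delta^{p/2},\qquad\|f(u)\|_{2,\gamma a}\le\|u\|_{2,a}^\gamma\le C\delta^\gamma.$$
Since $1<p/2<\gamma$, Proposition \ref{pulses} shows that $\Gamma(\mathcal C)\subset\mathcal C$ for small $\delta$.

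We check that $\Gamma$ is weakly continuous. Along a weakly convergent sequence in $\mathcal C$, the functions $u$ converge weakly in $L^2_{\rm loc}$ to the function associated with the limit. They are bounded by $C(1+|y|)^{-a}$. They are also equicontinuous, because $u=K*\Pi h+\psi*u$ with $K,\psi\in L^1$ and with $\Pi h$, $u$ uniformly bounded. Hence they converge pointwise. So does $f(u)$, and so does each $c'_m$, by dominated convergence. A bounded sequence in $\ell^2\times\mathcal H$ that converges pointwise converges weakly, as required.

By the Schauder--Tychonoff theorem, a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point. Let $(c,h)$ be a fixed point of $\Gamma$. Then $h=f(u)$, and $\Lambda_m(h)=0$ for all $m$ by \eqref{update}. Thus $Lu=\Pi h=f(u)$, with $u\in X_{2,a}\subset L^p\cap L^\infty$.

If $u$ were zero, we would have $h=0$ and $\Phi c=-\delta^{p/2}\phi$. This is impossible, since $\phi\ne0$ and the two sides have disjoint spectra in $\tau$. The regularity of $u$ was proved in Section 3.
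\end{proof}

\end{document}
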